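# A direct proof of Serra's regularity theorem for nonlocal parabolic equations with rough kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serra proved interior regularity for translation invariant, fully nonlinear, nonlocal parabolic equations with rough kernels, using a Liouville theorem and a blow-up argument. We derive his theorem from the basic Hölder estimate by a telescoping identity and one induction on scales. The proof needs no compactness, no Liouville theorem and no iteration on the exponent. It also gives the endpoint exponent $\sigma$ in space when $\sigma<1+\alpha$ and $\sigma\ne1$, and a log-Lipschitz bound in time.

## 1. Introduction

### Setting

Fix $0<\lambda\le\Lambda$, $\sigma_0\in(0,2)$ and $\sigma\in[\sigma_0,2]$. A constant is *universal* if it depends only on $n,\lambda,\Lambda,\sigma_0$.

For $\sigma<2$, the class $\mathcal L_0(\sigma)$ consists of the operators
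$$
Lv(x)=\int_{\mathbb R^n}\Big(\frac{v(x+y)+v(x-y)}2-v(x)\Big)\frac{(2-\sigma)\,a(y)}{|y|^{n+\sigma}}\,dy,\qquad \lambda\le a(y)\le\Lambda .
$$
The class $\mathcal L_0(2)$ consists of the operators $a_{ij}\partial_{ij}$ with $c_n\lambda\,\mathrm{Id}\le(a_{ij})\le c_n\Lambda\,\mathrm{Id}$, where $c_n$ is a dimensional constant. Let $M^+$ and $M^-$ be the supremum and the infimum over the class. An operator $I$ is *elliptic* if
$$
M^-(\varphi-\psi)\le I\varphi-I\psi\le M^+(\varphi-\psi)
$$
for all test functions $\varphi,\psi$.

Equations and inequalities are understood in the viscosity sense of [CD, S]. Solutions are continuous where the equation holds and merely bounded elsewhere. We write $|v_t-Iv|\le A$ for the corresponding pair of viscosity inequalities. Throughout, $\alpha\in(0,1)$ is the universal exponent in the Hölder estimate of Chang Lara and Dávila, recalled as (F1) below.

**Theorem 1** (Serra [S, Theorem 2.2]). *Let $I$ be elliptic and translation invariant, with $I0=0$. Let $u$ be bounded in $\mathbb R^n\times(-1,0]$ and solve $u_t-Iu=f$ in $B_1\times(-1,0]$. Put*
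$$
C_0=\sup_{\mathbb R^n\times(-1,0]}|u|+\sup_{B_1\times(-1,0]}|f| .
$$
*Let $\epsilon>0$ be such that $\beta=\min\{\sigma,1+\alpha\}-\epsilon$ is positive. Then*
$$
\sup_{t\in[-1/2,0]}\|u(\cdot,t)\|_{C^\beta(\overline B_{1/2})}+\sup_{x\in \overline B_{1/2}}\|u(x,\cdot)\|_{C^{\beta/\sigma}([-1/2,0])}\le CC_0,
$$
*where $C$ depends only on $n,\lambda,\Lambda,\sigma_0,\epsilon$.*

### Previous work

Caffarelli and Silvestre [CS] proved the elliptic Hölder estimate for $\mathcal L_0$. They obtained $C^{1,\alpha}$ estimates under an additional smoothness assumption on the kernels. Chang Lara and Dávila [CD] proved parabolic versions. Kriventsov [K] removed the smoothness assumption for elliptic equations with $\sigma>1$, using weighted estimates up to the boundary and repeated approximation arguments.

Serra's method [S] is the simplest previous route to Theorem 1 that I know. He iterates the Hölder estimate on incremental quotients to prove a Liouville theorem. He then argues by contradiction and blow-up, using least squares affine approximations, weak compactness of nonlocal operators, and stability of viscosity solutions. Schwab and Silvestre [SS] follow this method for more general kernels. The elliptic treatment in the book [FR2, §3.5] also proceeds by blow-up.

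Chang-Lara and Kriventsov [CK] improved the time regularity for $\sigma\in(1,2)$ to every exponent below one. Their argument is the closest in spirit to ours: it uses a Hölder seminorm of difference quotients to control short time increments by longer ones. It raises the time exponent in several rounds, each with its own induction on scales.

### What is new

The main contribution is the proof. It quotes two standard facts, (F1) and (F2) below, both of which Serra's proof also uses. The Liouville theorem and the blow-up argument are replaced by Lemma 4 and the induction that follows it. Space and time, and all orders $\sigma\in[\sigma_0,2]$, are treated together.

The same argument gives a stronger statement.

**Theorem 2.** *Let $I,u,f,C_0$ be as in Theorem 1.*

*(a) Let $\mu\in(0,1]$, $0<\beta\le\min\{\sigma,1+\alpha-\mu\}$ and $|\beta-1|\ge\mu$. Then*
$$
\sup_{t\in[-1/2,0]}\|u(\cdot,t)\|_{C^\beta(\overline B_{1/2})}\le C_\mu C_0,
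$$
*where $C_\mu$ depends only on $n,\lambda,\Lambda,\sigma_0,\mu$.*

*(b) There is a universal $C$ such that, for $x\in\overline B_{1/2}$ and distinct $s,t\in[-1/2,0]$,*
$$
|u(x,t)-u(x,s)|\le CC_0\,|t-s|\log\frac1{|t-s|}.
$$

The endpoint $\beta=\sigma$ is known for linear stable operators [FR1]. I have not found it, or part (b), in the literature on fully nonlinear equations with rough kernels.

Here is the idea for spatial increments. Let $\Phi(r)$ be the largest $C^\alpha$ seminorm, on a cylinder of radius $r$, of an increment of the solution whose step is at most a fixed small fraction of $r$. An increment with step $h$ equals $1/N$ times the increment with step $Nh$, up to second differences. Apart from tail terms, this identity and the Hölder estimate give
$$
\Phi(r)\le CK^{-1}\Phi(Kr)+Cr^{\sigma-\alpha},
$$
with $C$ independent of the large number $K$. This recurrence yields the full exponent at once. We never divide an increment by a power of its step, so a bounded right-hand side is harmless. The rough exterior data can therefore be cut off.

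Comparing short and long increments is a classical device, going back to Marchaud [M] and Zygmund [Z]; see also [CC, Lemma 5.6]. The cutoff argument in Section 2, the dyadic summation in Section 4 and the barrier in the appendix are standard, and are included for completeness.

## 2. Standard tools

Let $P=\mathbb R^n\times(-\infty,0]$. For $z=(x,t)$ put
$$
\|z\|=\max\{|x|,|t|^{1/\sigma}\},\qquad Q_r=\{z\in P:\|z\|<r\}=B_r\times(-r^\sigma,0].
$$
With $\kappa=4^{1/\sigma_0}$ we have
$$
\|z+z'\|\le\kappa\max\{\|z\|,\|z'\|\},\qquad Q_{1/\kappa}\subset B_{1/2}\times(-1/2,0].
$$
For $h\in P$ and $U\subset P$, write
$$
\delta_hv(z)=v(z+h)-v(z),\qquad [v]_U=\sup_{z\ne z'\in U}\frac{|v(z)-v(z')|}{\|z-z'\|^\alpha}.
$$
We say that $v\in S(A)$ in a cylinder if $v_t-M^+v\le A$ and $v_t-M^-v\ge-A$ there.

**(F1) Hölder estimate** [CD, Theorem 5.1]. *There are universal $\alpha,c\in(0,1)$ and $C$ with the following property. If $v$ is bounded and uniformly continuous in $\mathbb R^n\times[-1,0]$, and $v\in S(A)$ in $Q_1$, then*
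$$
[v]_{Q_c}\le C(\sup|v|+A).
$$

**(F2) Difference of solutions** [CD, Section 2]. *Let $I$ be elliptic and translation invariant, and let $v,w$ be bounded and uniformly continuous in $P$. If $|v_t-Iv|\le A$ and $|w_t-Iw|\le A$ in $Q_r$, then $v-w\in S(2A)$ in $Q_r$.*

For (F2), see also [CS, Theorem 5.9] and the appendix of [Si]. For $\sigma=2$ both facts are classical [W, CIL].

Necessarily $\alpha\le\sigma$. To see this, apply (F1) to $r^\sigma\phi(x/r)$ for a smooth bump function $\phi$, and let $r\to0$.

Serra takes his $\alpha$ from the same theorem of [CD], but quotes only its spatial half. The appendix shows that our proof gives Theorem 1 for any exponent for which that half holds.

### Cutting off

Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$, and put $\chi_a(x)=\chi(x/a)$. Let $J$ be an elliptic operator, for example $I$ or $M^\pm$. Suppose that $|v(x,t)|\le g(x)$ in $\mathbb R^n\times(-a^\sigma,0]$, where $g$ is bounded and continuous. Then, in $Q_a$,
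$$
v_t-Jv\le A\quad\Longrightarrow\quad(\chi_av)_t-J(\chi_av)\le A+C\int_{|y|>2a}\frac{g(y)}{|y|^{n+\sigma}}\,dy, \tag{1}
$$
with $C$ universal. The analogous statement holds for supersolutions.

Indeed, let $\psi=(1-\chi_a)g$. If $\varphi$ touches $\chi_av$ from above at a point of $Q_a$, then $\varphi+\psi$ touches $v$ from above there. At that point,
$$
\varphi_t\le A+J(\varphi+\psi)\le A+J\varphi+M^+\psi .
$$
Since $\psi=0$ in $B_{2a}$, the term $M^+\psi$ is bounded in $B_a$ by the last term of (1). For supersolutions, use $\varphi-\psi$.

As a consequence, (F1) extends to functions that grow.

**Lemma 3.** *Let $v$ be bounded in $P$, with $v\in S(A)$ in $Q_{4r/c}$. Suppose that*
$$
|v(z)-v(0)|\le D\max\{1,\|z\|/r\}^{\sigma-\alpha}\qquad\text{for all }z\in P.
$$
*Then $r^\alpha[v]_{Q_r}\le C(D+Ar^\sigma)$, with $C$ universal.*

*Proof.* By scaling and subtracting a constant, assume that $r=c$ and $v(0)=0$. For $-1\le t\le0$ we have
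$$
|v(x,t)|\le g(x):=\min\{\sup|v|,\ c^{-2}D(1+|x|)^{\sigma-\alpha}\}.
$$
The integral in (1), with $a=1$, is at most $CD\int_{|y|>2}|y|^{-n-\alpha}dy\le CD$. Hence $\chi v\in S(A+CD)$ in $Q_1$. Moreover, $\chi v$ is uniformly continuous and bounded by $CD$ in $\mathbb R^n\times[-1,0]$. Apply (F1) to $\chi v$. ∎

## 3. The main argument

Let $(E,p)$ be one of the two pairs
$$
E=\mathbb R^n\times\{0\},\quad p=1,\qquad\text{or}\qquad E=\{0\}\times(-\infty,0],\quad p=\sigma .
$$
In both cases $p\ge\alpha$, and $\|jh\|=j^{1/p}\|h\|$ for $h\in E$ and $j\ge0$.

Given a number $K>\kappa$ and a function $w$ with $[w]_P<\infty$, define
$$
\theta=K^{-p/\alpha},\qquad \Phi(r)=\sup\big\{[\delta_hw]_{Q_r}:\ h\in E,\ \|h\|\le\theta r\big\}.
$$
The key lemma involves no equation.

**Lemma 4.** *Let $r>0$ and $h\in E$ with $\|h\|\le\theta r$. Let $z\in P$ and $\rho=\max\{r,\|z\|\}$. Then*
$$
|\delta_hw(z)-\delta_hw(0)|\le4K^{-p}r^\alpha\,\Phi(K\rho).
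$$

*Proof.* Let $N=\lfloor(K\rho/r)^p\rfloor$, so that $N\ge\frac12K^p(\rho/r)^\alpha$. Put $v_j=\delta_{jh}w$ for $0\le j\le N$. Since $\|jh\|\le\theta K\rho$, we have $[v_j]_{Q_{K\rho}}\le\Phi(K\rho)$.

Summing $\delta_hv_j=\delta_hw(\cdot+jh)-\delta_hw$ over $0\le j<N$ gives the telescoping identity
$$
\delta_hw=\frac1N\,v_N-\frac1N\sum_{j=0}^{N-1}\delta_hv_j .
$$
The points $0,h,z,z+h$ lie in $Q_{K\rho}$. Thus $|v_N(z)-v_N(0)|\le\rho^\alpha\Phi(K\rho)$, and $|\delta_hv_j|\le\|h\|^\alpha\Phi(K\rho)$ at both $0$ and $z$. Therefore
$$
|\delta_hw(z)-\delta_hw(0)|\le\Big(\frac{\rho^\alpha}N+2\theta^\alpha r^\alpha\Big)\Phi(K\rho)\le4K^{-p}r^\alpha\Phi(K\rho).\qquad∎
$$

**Proposition 5.** *Let $u$ be as in Theorem 1, extended by zero to $t\le-1$. Let $0<\mu\le p$ and $0<\beta\le\min\{\sigma,p+\alpha-\mu\}$. Then, for all $z_0\in\overline B_{1/2}\times[-1/2,0]$ and $h,k\in E$,*
$$
|\delta_k\delta_hu(z_0)|\le C_\mu C_0\max\{\|h\|,\|k\|\}^\beta, \tag{2}
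$$
*where $C_\mu$ depends only on $n,\lambda,\Lambda,\sigma_0,\mu$.*

*Proof.* We may assume that $C_0=1$, replacing $u$ by $u/C_0$ and $I$ by $C_0^{-1}I(C_0\,\cdot)$. The left side of (2) is then at most $4$, so it suffices to treat the largest admissible $\beta$. For this $\beta$, the number $\gamma=\beta-\alpha$ satisfies
$$
0\le\gamma\le\sigma-\alpha,\qquad\gamma\le p-\mu .
$$

**Step 1: localization.** Translate $z_0$ to the origin. Then $|u|\le1$ in $P$ and $|u_t-Iu|\le1$ in $Q_{1/\kappa}$. Since $I0=0$, also $u\in S(1)$ in $Q_{1/\kappa}$. Lemma 3 with $D=2$ gives $[u]_{Q_{4a}}\le C$, where $a=c/(16\kappa)$. Define
$$
w(x,t)=\chi_a(x)\,u\big(x,\max\{t,-a^\sigma\}\big).
$$
Then $w=u$ in $Q_a$ and $[w]_P\le C$. By (1) with $g=1$, we have $|w_t-Iw|\le C$ in $Q_a$.

Put $b=a/\kappa$, so that $Q_b+Q_b\subset Q_a$. Translation invariance and (F2) give
$$
\delta_hw\in S(C)\ \text{ in }Q_b\qquad\text{for every }h\in Q_b. \tag{3}
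$$
All constants so far are universal.

**Step 2: induction on scales.** We show that, for suitable constants $K$ and $H$,
$$
\Phi(r)\le Hr^\gamma\qquad\text{for all }r>0. \tag{4}
$$
Let $r_0=cb/4$. Whatever $K$ is, $\Phi\le2[w]_P$. So (4) holds for $r\ge r_0$ provided $H\ge2[w]_P\,r_0^{-2}$.

Now let $r<r_0$, and suppose that (4) holds at all radii at least $Kr$. Let $h\in E$ with $\|h\|\le\theta r$. By Lemma 4, for every $z\in P$,
$$
|\delta_hw(z)-\delta_hw(0)|\le4HK^{\gamma-p}\,r^{\alpha+\gamma}\max\{1,\|z\|/r\}^\gamma .
$$
Because of (3) and $\gamma\le\sigma-\alpha$, Lemma 3 applies to $\delta_hw$. Taking the supremum over $h$, we obtain
$$
\Phi(r)\le C_1\big(HK^{\gamma-p}r^\gamma+r^{\sigma-\alpha}\big)\le C_1\big(HK^{-\mu}+1\big)r^\gamma .
$$
Here $C_1$ is universal; in particular it does not depend on $K$ or $H$.

Fix $K>\kappa$ with $C_1K^{-\mu}\le\frac12$, and a universal $H\ge\max\{2C_1,\,2[w]_P\,r_0^{-2}\}$. Then $\Phi(r)\le Hr^\gamma$. By induction on $i\ge0$, (4) holds for $r\ge K^{-i}r_0$, and hence for all $r>0$.

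**Step 3: conclusion.** Let $s=\max\{\|h\|,\|k\|\}>0$. If $s\ge b$, then (2) follows from $|u|\le1$. If $s<b$, the points $0,h,k,h+k$ lie in $Q_a$, where $u=w$. Since $k\in Q_{s/\theta}$,
$$
|\delta_k\delta_hu(0)|=|\delta_hw(k)-\delta_hw(0)|\le s^\alpha\Phi(s/\theta)\le H\theta^{-\gamma}s^\beta .
$$
Finally, $\theta^{-\gamma}\le K^{4/\alpha}$. ∎

## 4. Proof of the theorems

It remains to pass from second differences to Hölder norms.

*Proof of Theorem 2.* Assume that $C_0=1$. For (a), use Proposition 5 with $p=1$, and let constants depend on $\mu$. For (b), use it with $p=\beta=\sigma$ and $\mu=\alpha$.

Fix $z_0\in\overline B_{1/2}\times[-1/2,0]$ and put $q(h)=\delta_hu(z_0)$ for $h\in E$. Let $\nu=\beta/p$, and let $|h|$ denote Euclidean length. Then (2) reads
$$
|q(h+k)-q(h)-q(k)|\le C\max\{|h|,|k|\}^\nu. \tag{5}
$$
For $j\in\mathbb Z$ set $q_j(h)=2^{-j}q(2^jh)$. Then $|q_j|\le2^{1-j}$, and (5) gives
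$$
|q_{j+1}(h)-q_j(h)|\le C\,2^{j(\nu-1)}|h|^\nu. \tag{6}
$$

*Part (b).* Here $\nu=1$. For $0<|h|\le\frac12$, sum (6) over $0\le j<m$, where $m=\lceil\log_2(1/|h|)\rceil$. This gives
$$
|q(h)|\le2^{1-m}+Cm|h|\le C|h|\log(1/|h|).
$$

*Part (a), $\beta<1$.* Sum (6) over $j\ge0$. Since $q_j\to0$ as $j\to\infty$, we get $|q(h)|\le C|h|^\beta$.

*Part (a), $\beta>1$.* Sum (6) over $j<0$. The limit $\ell(h)=\lim_{j\to-\infty}q_j(h)$ exists, and
$$
|q(h)-\ell(h)|\le C|h|^\beta. \tag{7}
$$
Apply (5) to $2^jh$ and $2^jk$, multiply by $2^{-j}$, and let $j\to-\infty$. This shows that $\ell$ is additive. By (7) it is bounded by $C$ on the unit ball, so it is linear. Hence $u$ is differentiable in $x$ at $z_0$, with $\ell(h)=\nabla u(z_0)\cdot h$ and $|\nabla u(z_0)|\le C$.

Now let $x,x+k\in\overline B_{1/2}$, $t\in[-1/2,0]$ and $|h|=|k|$. Using (7) at both points, and then (2),
$$
\big|\big(\nabla u(x+k,t)-\nabla u(x,t)\big)\cdot h\big|\le|\delta_k\delta_hu(x,t)|+C|h|^\beta\le C|k|^\beta .
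$$
Thus $|\nabla u(x+k,t)-\nabla u(x,t)|\le C|k|^{\beta-1}$.

In both cases of (a), the geometric series has ratio at most $2^{-\mu}$, so the constants have the stated dependence. ∎

*Proof of Theorem 1.* At least one of $\beta$ and $\beta+\epsilon/2$ is at distance at least $\epsilon/4$ from $1$. Theorem 2(a) applies to that exponent with $\mu=\epsilon/4$, and so bounds the $C^\beta$ norm in space. Since $\beta/\sigma\le1-\epsilon/2$, Theorem 2(b) bounds the $C^{\beta/\sigma}$ norm in time. The constants depend only on $n,\lambda,\Lambda,\sigma_0,\epsilon$. ∎

## Appendix. The choice of $\alpha$

This appendix is needed only if the exponent in Theorem 1 is defined by the spatial Hölder estimate alone. Suppose that, for some $\alpha_1\in(0,1)$ and all $\sigma\in[\sigma_0,2]$, the functions in (F1) satisfy
$$
\sup_{t\in[-1/2,0]}[v(\cdot,t)]_{C^{\alpha_1}(B_{1/2})}\le C(\sup|v|+A). \tag{8}
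$$
Testing with bump functions as in Section 2 gives $\alpha_1\le\sigma_0$. We show that (F1) holds for every $\alpha\in(0,\alpha_1)$, with a constant that also depends on $\alpha$.

Normalize so that $\sup|v|+A=1$. Fix $x_0\in B_{1/4}$ and $-\frac12\le t_0<t_1\le0$, and put
$$
\rho=(t_1-t_0)^{1/\sigma}\le1,\qquad\psi(x)=(\rho^2+|x-x_0|^2)^{\alpha/2}.
$$
The second differences of $(1+|x|^2)^{\alpha/2}$ with step $y$ are bounded by $C\min\{|y|^2,|y|^\alpha\}$. Since $\alpha<\sigma_0$, scaling gives $M^+\psi\le C\rho^{\alpha-\sigma}$. Consider
$$
\Psi(x,t)=v(x_0,t_0)+C_2\psi(x)+C_3\rho^{\alpha-\sigma}(t-t_0)\qquad\text{in }\mathbb R^n\times[t_0,t_1].
$$
By (8) and $|v|\le1$, we can fix $C_2$ so that $\Psi\ge v$ whenever $t=t_0$ or $|x-x_0|\ge\frac14$. Then fix $C_3>0$ so that $\Psi_t-M^+\Psi>1$.

A positive maximum of $v-\Psi$ would contradict $v_t-M^+v\le1$. Hence
$$
v(x_0,t_1)-v(x_0,t_0)\le(C_2+C_3)\rho^\alpha .
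$$
The same holds for $-v$. Together with (8), this proves (F1) with $c=\kappa^{-2}$.

Now take $\alpha=\max\{\alpha_1-\epsilon/2,\ \alpha_1/2\}$. Then
$$
\min\{\sigma,1+\alpha_1\}-\epsilon\le\min\{\sigma,1+\alpha\}-\epsilon/2 .
$$
So Theorem 1 for the pair $(\alpha,\epsilon/2)$ implies Theorem 1 for the pair $(\alpha_1,\epsilon)$.
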